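\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent
  {\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent
  {\bf \thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}\noindent
  {\bf \thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\medskip\noindent{\em Proof. }}
\newcommand{\epf}{\qed\medskip}

\newcommand{\thmstar}{Theorem~$\star$}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\M}{\overline{\cm}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}
\pagestyle{plain}
\title{Units on stable curves and vanishing of tautological classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Graber and Vakil's \thmstar: in the rational Chow
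ring of $\M_{g,n}$, a tautological class of codimension $i$ is supported on
curves with at least $i-g+1$ components of genus $0$. The proof uses the
Riemann--Roch theorem for curves and the divisor of a rational function on a
family of stable curves. It needs no space of maps or covers, no virtual
class, and no degeneration or localization formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A {\em unit} on a component of a stable pointed curve is a rational function
whose zeros and poles all lie at nodes and marked points. Let $u$ be the
number of components carrying a nonconstant unit. Every component of genus
$0$ is counted by $u$, but others may be too. This note rests on three facts.
\begin{enumerate}
\item[(A)] A subvariety of the moduli space whose general curve has
$u \geq k$ is rationally equivalent to a cycle of curves with at least $k$
components of genus $0$.
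\item[(B)] Once at most $g$ further points are marked, a smooth genus $g$
curve with $n \geq 2$ markings has a unit with a pole at one marking and a
zero at each of the others.
\item[(C)] On the closure of the resulting locus, multiplying by a
$\psi$-class raises $u$.
\end{enumerate}
Fact (B) is Riemann--Roch. Facts (A) and (C) (Theorem~\ref{trade} and
Lemma~\ref{raise}) come from a single relation, obtained by writing down the
divisor of a unit on the total space of a family. Together they prove the
following theorem of Graber and Vakil \cite[Thm.~1.1]{gv}.

\tpoint{\thmstar} \label{star}
{\em Let $\alpha \in A^i(\M_{g,n})$ be tautological. Then $\alpha$ restricts
to zero on the open substack of curves having fewer than $i-g+1$ components
of geometric genus $0$.}

\medskip
(Tautological classes are defined in Section~\ref{background}.) The number
$i-g+1$ can be read off from the argument. We begin with $u=1$, gain one for
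each of $i$ cotangent line classes, and lose at most $g$ on forgetting the
extra points.

The proof in \cite{gv} uses the moduli space of stable relative maps, its
virtual class, J.~Li's degeneration formula, and a virtual localization
formula established in the same paper. Faber and Pandharipande \cite{fp} use
relative localization to show that the class on the boundary can moreover be
chosen tautological. Clader, Grushevsky, Janda and Zakharov \cite{cgjz}
deduce both statements, by an elimination argument, from Pixton's double
ramification relations, which are a separate theorem of Clader and Janda
\cite{cj}. The present proof needs only textbook properties of $\M_{g,n}$.
It gives \thmstar{} in full, in Chow and for all $g$, $n$ and $i$. It does
not address the refinement of \cite{fp}, and it bypasses the localization
formula rather than reproving it.

The closest earlier work is that of Looijenga and Ionel. Looijenga \cite{l}
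proved vanishing on $\cm_g$ using functions with a single pole, and his
Proposition~2.2 is our Proposition~\ref{relation}(b) for families of smooth
curves. Ionel \cite{i} proved \thmstar{} in cohomology by means of a
symplectic degeneration formula, and noted that an algebraic proof of that
formula would give the result in Chow. Our overall plan is hers: dominate
$\M_{g,n}$ by a double ramification locus, and break it using $\psi$-classes.
So is the device of adding a moving point and forgetting a fixed one
(\cite[Prop.~2.8]{i}, see also \cite[Lem.~4.7]{gv}). For virtual double
ramification cycles, Proposition~\ref{relation}(b) has an explicit
counterpart due to Buryak, Shadrin, Spitz and Zvonkine \cite[Thm.~4]{bssz},
which is applied to cycles with one pole and $g$ forgotten points in
\cite{bsz}.

What is new here is to work with arbitrary subvarieties and to record only
the integer $u$. The induction then never has to recognize a boundary term
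as a product of double ramification cycles, or to find its multiplicity.
This is why no degeneration formula is needed.

We work over an algebraically closed field, whose characteristic plays no
role. All Chow groups have $\Q$-coefficients.

\section{Units on stable curves}

In this section we fix notation, define $u$, and describe how it changes
when a curve degenerates. General references are \cite{acg} for the moduli
space of curves and \cite{vistoli} for Chow groups of stacks.

\bpoint{Notation} \label{notation}
Stable pointed curves may be disconnected, and $\M$ denotes any finite
product of stacks $\M_{g,n}$. A {\em component} of a curve means a connected
component of its normalization. Its {\em special points} are the markings
and the preimages of nodes. A {\em subvariety} $V \subset \M$ is an integral
closed substack, and $C_V$ is the curve over a geometric generic point of
$V$.

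Marking the normalization of $C_V$ at its special points gives a point of
another product $\M'$. We say that the closure $V'$ of this point is
obtained by {\em cutting} $V$. The curve $C_{V'}$ is smooth. The gluing
morphism $gl : \M' \to \M$ is finite and maps $V'$ onto $V$, so $[V]$ is a
positive multiple of $gl_*[V']$.

As in \cite{gv}, let $\cS_{\geq k} \subset \M$ be the closed locus of curves
with at least $k$ components of genus $0$, and let $I_{\geq k}$ be the image
of $A_*(\cS_{\geq k})$ in $A_*(\M)$. Let $\pi$ be a morphism forgetting one
marking $q$, and let $\sigma_j$ be its section that puts $q$ and $p_j$ on a
new three-pointed rational component. Gluing does not change the components
of a curve, and forgetting a point contracts at most one. Hence
\begin{equation} \label{rules}
\begin{aligned}
gl_* I_{\geq k} &\subset I_{\geq k}, &\qquad
\pi^* I_{\geq k} &\subset I_{\geq k}, \\
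\pi_* I_{\geq k} &\subset I_{\geq k-1}, &
\sigma_{j*} I_{\geq k} &\subset I_{\geq k+1}.
\end{aligned}
\end{equation}

\epoint{Definition}
A {\em unit} on a component is a nonzero rational function whose divisor is
supported on the special points. The component is {\em active} if it has a
nonconstant unit. For a stable pointed curve $C$ over an algebraically
closed field, $u(C)$ is the number of active components. It is unchanged by
gluing and by extension of the field. Put $u(V)=u(C_V)$. A {\em jump} of $V$
is a subvariety $W \subset V$ of codimension $1$ with $u(W)>u(V)$.

\bpoint{Degenerations}
By a {\em degeneration} we mean a stable pointed curve over $L[[t]]$, with
$L$ an algebraically closed field. It is a degeneration {\em from} its
geometric generic fiber {\em to} its special fiber. For any subvarieties
$W \subset V$ there is a degeneration from $C_V$ to $C_W$, up to extension
of fields. A finite base change of a degeneration is again a degeneration.

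Suppose $X$ is a degeneration with smooth connected generic fiber, and $f$
is a unit on that fiber, with divisor $\sum m_j p_j$. For each component
$X_v$ of the special fiber, let $\ell_v$ be the order of $f$ along $X_v$,
and let $f_v$ be the restriction of $t^{-\ell_v}f$ to $X_v$. The following
description of these limits is standard.

\tpoint{Lemma} \label{limit}
{\em Each $f_v$ is a unit, and has order $m_j$ at any marking $p_j$ on
$X_v$. At a node with branches on $X_v$ and $X_w$, the orders of $f_v$ and
$f_w$ sum to zero, and they are nonzero if $\ell_v \neq \ell_w$.}

\bpf
Near a smooth point of the special fiber lying on $X_v$, the divisor of
$t^{-\ell_v}f$ is $\sum m_j p_j$. This gives the first assertion.

At a node, the complete local ring is the normal domain
$L[[x,y,t]]/(xy-t^e)$ for some $e \geq 1$, where $x$ and $y$ are coordinates
on the branches of $X_v$ and $X_w$ respectively. The functions $f^e$ and
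$x^{\ell_w}y^{\ell_v}$ have the same divisor there. So $(t^{-\ell_v}f)^e$ is
an invertible multiple of $x^{\ell_w-\ell_v}$, and $f_v$ has order
$(\ell_w-\ell_v)/e$. By symmetry $f_w$ has order $(\ell_v-\ell_w)/e$.
\epf

\tpoint{Lemma} \label{jump}
{\em Consider any degeneration from $C$ to $C_0$. If some node of $C_0$ that
is smoothed in $C$ joins two distinct active components, then
$u(C_0)>u(C)$.}

\bpf
After a finite base change, the branches at the nodes of $C$, and a
nonconstant unit on each active component of $C$, are defined over $L((t))$.
Normalizing along these nodes splits the family into degenerations with
smooth connected generic fiber, one for each component of $C$. This does not
change the components of $C_0$ or their special points.

A nonconstant unit has some $m_j \neq 0$. So by Lemma~\ref{limit}, the limit
of each active component of $C$ has at least one active component. The limit
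containing the given node has at least two.
\epf

\section{The divisor of a unit}

We now derive the relation on which the proof depends, and use it to trade
active components for components of genus $0$.

\bpoint{Setting} \label{setting}
Let $V \subset \M$ be a subvariety with $C_V$ smooth. Choose an active
component of $C_V$, of genus $h$ and with markings $p_1,\dots,p_r$, and let
$\sum m_j p_j$ be the divisor of a nonconstant unit on it. Let
$\pi : \M^+ \to \M$ be the universal curve of the corresponding factor. Thus
$\M^+$ is obtained from $\M$ by replacing $\M_{h,r}$ with $\M_{h,r+1}$, and
$\pi$ has sections $\sigma_1,\dots,\sigma_r$.

\tpoint{Proposition} \label{relation}
{\em
\begin{enumerate}
\item[(a)] The class $\sum m_j \sigma_{j*}[V]$ is a linear combination of
classes $[E]$, where $E$ is an irreducible component of $\pi^{-1}(W)$ and
$W$ is a jump of $V$.
\item[(b)] If $m_j \neq 0$, then $\psi_j \cap [V]$ is a linear combination
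of classes of jumps of $V$.
\end{enumerate}}

\bpf
Every noetherian Deligne--Mumford stack admits a finite surjection from a
scheme \cite[Thm.~16.6]{lmb}. So there is a finite surjection $B \to V$ with
$B$ a normal variety. Write $\pi : X \to B$ for the pullback of $\M^+$, and
$p_j$ for its sections. Since $\pi$ is flat, with reduced fibers and smooth
connected generic fiber, $X$ is a normal variety. After replacing $B$ by a
finite cover, the unit is a rational function $f$ on $X$, and
\begin{equation} \label{divf}
\divi f = \sum_j m_j p_j + \sum_D F_D .
\end{equation}
Here $D$ runs over the prime divisors of $B$, the divisor $F_D$ is supported
on $\pi^{-1}(D)$, and almost all $F_D$ are zero.

Call $D$ {\em uneven} if $F_D$ is not a multiple of $\pi^*D$. We claim that
an uneven $D$ maps onto a jump of $V$. Complete the local ring of $B$ at $D$
and extend its residue field, to obtain a degeneration. The orders $\ell_v$
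are the multiplicities of $F_D$, so they are not all equal. As the fibers of
$X$ are connected, some node joins components with $\ell_v \neq \ell_w$.
Both are active by Lemma~\ref{limit}, and Lemma~\ref{jump} gives the claim.

We next remove the remaining $D$ from \eqref{divf}. The line bundle
$\omega_\pi(p_1+\dots+p_r)$ is trivial along each section $p_j$, and has
degree $\chi = 2h-2+r>0$ on the fibers. Let $K$ be its first Chern class.
The operator
$$
\alpha \longmapsto \alpha - \frac{1}{\chi}\, \pi^* \pi_* (K \cap \alpha)
$$
on $A_{\dim B}(X)$ fixes each $[p_j]$, kills each $\pi^*[D]$, and changes
$[F_D]$ by a multiple of $\pi^*[D]$. Applying it to \eqref{divf} gives
\begin{equation} \label{basic}
\sum_j m_j [p_j] = \sum_{D \text{ uneven}} [F'_D]
\quad \text{in } A_{\dim B}(X),
\end{equation}
where $F'_D$ is a $\Q$-divisor supported on $\pi^{-1}(D)$. Pushing forward
by the finite morphism $X \to \M^+$ proves (a).

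Let $U \subset B$ be the complement of the uneven divisors. By \eqref{basic}
and the normality of $X$, the line bundle $\oh(\sum m_j p_j)$ is torsion on
$\pi^{-1}(U)$. The sections are disjoint, so its pullback by $p_j$ has first
Chern class $-m_j\psi_j$. Thus $m_j \psi_j \cap [B]$ vanishes on $U$, and is
a combination of uneven divisors. Pushing forward to $V$ proves (b).
\epf

\tpoint{Theorem} \label{trade}
{\em If $V \subset \M$ is a subvariety with $u(V) \geq k$, then
$[V] \in I_{\geq k}$.}

\bpf
We use induction on $\dim V$, and for fixed dimension on $k$, treating all
$\M$ at once. The case $k=0$ is trivial. By cutting $V$ we may assume that
$C_V$ is smooth. If all active components have genus $0$, then
$V \subset \cS_{\geq k}$ and we are done. Otherwise we are in the setting of
Section~\ref{setting} with $h \geq 1$. Necessarily $r \geq 2$, and we may
assume $m_1 \neq 0$.

Following Ionel, let $\rho : \M^+ \to \M$ forget $p_1$ and give its name to
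the new marking. Then $\rho\sigma_1$ is the identity, so applying $\rho_*$
to Proposition~\ref{relation}(a) yields
$$
m_1 [V] = - \sum_{j \geq 2} m_j\, \rho_* \sigma_{j*} [V]
  + \sum_E c_E\, \rho_* [E], \qquad c_E \in \Q .
$$
(If $\dim V=0$, the second sum is empty.) We check, using \eqref{rules},
that every term on the right lies in $I_{\geq k}$.

Let $\phi$ be the morphism from $\M$ that forgets $p_1$; it exists because
$h \geq 1$ and $r \geq 2$. Only one component of $C_V$ is affected, so
$u(\phi(V)) \geq k-1$, and $\phi_*[V] \in I_{\geq k-1}$ by induction. For
$j \geq 2$, the morphism $\rho\sigma_j$ is $\phi$ followed by the section of
$\phi$ that puts $p_1$ and $p_j$ on a new rational component. Hence
$\rho_*\sigma_{j*}[V] \in I_{\geq k}$.

Each $E$ is swept out by one component of $C_W$, for some jump $W$ of $V$.
Cut $W$ to obtain $W' \subset \M'$, and let $\pi'$ be the universal curve of
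the factor of $\M'$ corresponding to that component. Gluing maps the
irreducible stack $\pi'^{-1}(W')$ finitely onto $E$, so $[E]$ is a multiple
of $gl_* \pi'^*[W']$. Now $\dim W' < \dim V$ and $u(W') \geq k+1$, so
$[W'] \in I_{\geq k+1}$ by induction. Hence $[E] \in I_{\geq k+1}$, and
$\rho_*[E] \in I_{\geq k}$.
\epf

\section{Vanishing of tautological classes (\thmstar)}

In this section we reduce \thmstar{} to monomials in $\psi$-classes,
construct a subvariety $Z$ on which these classes raise $u$, and apply
Theorem~\ref{trade}.

\bpoint{Background} \label{background}
As in \cite[Def.~4.2]{gv}, the tautological classes form the smallest family
of subspaces of the groups $A^*(\M_{g,n})$ that contains all monomials in
the $\psi_j$ and is stable under pushforward by forgetful and gluing
morphisms. By the excision sequence, \thmstar{} asserts that a tautological
class of codimension $i$ lies in $I_{\geq i-g+1}$.

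We need two standard formulas. For a proper subset $J$ of $\{1,\dots,N\}$,
let $\Delta_J \subset \M_{g,N}$ be the divisor of curves with a node cutting
off a subcurve of arithmetic genus $0$ with marking set $J$. It is smooth,
and its normal bundle has class $-\psi'-\psi''$, where $\psi'$ and $\psi''$
are the cotangent classes at the two branches of the node. If
$\tau : \M_{g,N} \to \M_{g,n}$ forgets the last $N-n$ markings, and
$n \geq 2$, then
\begin{equation} \label{pullback}
\tau^*\psi_j = \psi_j - \sum_J \Delta_J ,
\end{equation}
summed over the $J$ with $|J| \geq 2$ and $J \cap \{1,\dots,n\}=\{j\}$.

\epoint{Reduction to monomials with $n \geq 2$} \label{reduction}
As observed in \cite{gv}, the condition $\alpha \in I_{\geq i-g+1}$ survives
the pushforwards in the definition. Forgetting a point lowers $i$ by $1$,
which matches \eqref{rules}. Gluing two points of one curve raises both $i$
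and $g$ by $1$. When two curves are glued, their numbers of genus $0$
components add, and
$$
(i_1-g_1+1)+(i_2-g_2+1) = (i_1+i_2+1)-(g_1+g_2)+1 .
$$
So it is enough to treat a monomial $\psi_1^{a_1}\cdots\psi_n^{a_n}$. We may
assume $n \geq 2$, by the dilaton equation
$$
\pi_*(\psi_1^{a_1}\cdots\psi_n^{a_n}\psi_{n+1})
 = (2g-2+n)\,\psi_1^{a_1}\cdots\psi_n^{a_n}.
$$

\bpoint{The subvariety $Z$}
Fix $g$ and $n \geq 2$, and let $(C,p_1,\dots,p_n)$ be the generic curve of
$\M_{g,n}$, over an algebraic closure of the function field. By
Riemann--Roch, every divisor of degree $g$ is equivalent to an effective
one. So there are a function $f$ and an effective divisor $G$ of degree $g$
with
$$
\divi f = -(g+n-1)p_1 + p_2 + \dots + p_n + G .
$$
Let $p_{n+1},\dots,p_N$ be the distinct points of $G$ that are not yet
marked, so that $N-n \leq g$. Then $\divi f = \sum_{j=1}^N m_j p_j$, with
$m_j>0$ for all $j \geq 2$. As the $m_j$ sum to zero,
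\begin{equation} \label{nonzero}
\sum_{j \in J} m_j \neq 0 \quad
\text{for every nonempty proper subset } J \subset \{1,\dots,N\}.
\end{equation}

Let $Z \subset \M_{g,N}$ be the closure of the point $(C,p_1,\dots,p_N)$.
Then $u(Z)=1$. The new points are algebraic over the function field of
$\M_{g,n}$, so $\tau : Z \to \M_{g,n}$ is surjective and generically finite,
of some degree $d>0$.

\tpoint{Lemma} \label{raise}
{\em Let $V \subset Z$ be a subvariety, and let $\theta$ be one of the
classes $\psi_j$ or $\Delta_J$ on $\M_{g,N}$, with $J$ a proper subset. Then
$\theta \cap [V]$ is a linear combination of classes of jumps of $V$.}

\bpf
Apply Lemma~\ref{limit} to a degeneration from $C_Z$ to $C_V$, after a
finite base change if necessary. We obtain units $f_v$ on the components of
$C_V$, of order $m_j \neq 0$ at each marking $p_j$.

If $V \subset \Delta_J$, these units also have nonzero order at both
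branches of the node cutting off $J$. Indeed, add up the degrees of
$\divi f_v$ over the components on the side containing $J$. The total is
zero, and the two orders at each other node on that side cancel. So the
orders at our node are $\pm\sum_{j \in J} m_j$, which is nonzero by
\eqref{nonzero}.

Now cut $V$ to obtain $V'$. Gluing sends jumps of $V'$ to jumps of $V$. We
have $gl^*\psi_j=\psi_j$, and if $V \subset \Delta_J$ then
$gl^*\Delta_J=-\psi'-\psi''$. In these two cases the lemma follows from
Proposition~\ref{relation}(b), applied to $V'$ and the units $f_v$.

It remains to treat $\theta=\Delta_J$ when $V \not\subset \Delta_J$. Then
$\theta \cap [V]$ is a combination of the irreducible components $W$ of
$V \cap \Delta_J$. In a degeneration from $C_V$ to $C_W$, the node cutting
off $J$ is smoothed. This node joins two distinct components, and both are
active, by the first two paragraphs applied to $W$. So $W$ is a jump by
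Lemma~\ref{jump}.
\epf

\bpoint{Proof of \thmstar}
By Section~\ref{reduction}, we may take $\alpha$ to be a monomial of degree
$i$ in $\psi_1,\dots,\psi_n$, with $n \geq 2$. By \eqref{pullback},
$\tau^*\alpha$ is a homogeneous polynomial of degree $i$ in the classes
$\theta$ of Lemma~\ref{raise}. Start from $u(Z)=1$ and apply that lemma $i$
times. This expresses $\tau^*\alpha \cap [Z]$ as a combination of classes of
subvarieties with $u \geq i+1$, so it lies in $I_{\geq i+1}$ by
Theorem~\ref{trade}. Since $\tau$ forgets at most $g$ points, the projection
formula and \eqref{rules} give
$$
d\,\alpha = \tau_*\left(\tau^*\alpha \cap [Z]\right) \in I_{\geq i-g+1}.
$$
As $d \neq 0$, the theorem follows. \epf

\section{A further application}

For the consequences of \thmstar{} we refer to \cite[Sect.~5]{gv}.
Theorem~\ref{trade} also applies to cycles that need not be tautological.
For example, it extends Ionel's vanishing of double ramification cycles on
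$\cm_{g,n}$ \cite[Prop.~2.8]{i} to all cycles supported on them.

\tpoint{Corollary}
{\em Let $g \geq 1$, and let $m_1,\dots,m_n$ be integers, not all zero, with
sum zero. Let $H \subset \cm_{g,n}$ be the closed locus where
$\sum m_j p_j$ is principal. Then the pushforward
$A_*(H) \to A_*(\cm_{g,n})$ is zero.}

\bpf
The closure in $\M_{g,n}$ of a subvariety of $H$ has $u=1$. By
Theorem~\ref{trade} its class is supported on $\cS_{\geq 1}$, which does not
meet $\cm_{g,n}$.
\epf

\end{document}
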